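\documentclass[preprint,11pt]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\biboptions{numbers,sort&compress}
\journal{}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\begin{frontmatter}

\title{Global stability up to the secant threshold in Goodwin loops, repressilators and cyclic negative feedback systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The secant condition for cyclic negative feedback is shown to be a global stability criterion. For a loop of \(N\ge3\) stages with linear degradation and Hill or linear regulation, with coefficients \(n_1,\dots,n_N\), the equilibrium is globally asymptotically stable for all values of the other parameters if and only if \(n_1\cdots n_N\le\sec^N(\pi/N)\). In particular, Griffith's bound \(n\le8\) for Goodwin's three-variable model is global. For Goodwin loops of any length and for repressilators with a common repression function, it suffices that the secant condition hold at the equilibrium, whatever the Hill coefficient and the degradation rates. With equal rates, local stability therefore implies global stability, up to and including the Hopf boundary. Near that boundary the equivalence survives small changes of all parameters, and the bifurcating cycle is the only periodic orbit and attracts almost every solution. The proofs use an explicit Lyapunov function, available for every negative cyclic system whose stage gains satisfy a uniform secant bound.
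\end{abstract}

\end{frontmatter}

A chain of reactions whose end product inhibits its first step is the basic mechanism of biochemical oscillation. Its standard models are the loop of Goodwin \cite{Goodwin} and the repressilator of Elowitz and Leibler \cite{EL}. Such a system has one equilibrium, and the first question is how strong the feedback must be before sustained oscillations become possible. Linearization tells when the equilibrium loses stability. It does not exclude an oscillation of large amplitude around a stable equilibrium.

The local theory is classical. Griffith \cite{Griffith} proved that the equilibrium of the three-stage Goodwin loop is locally stable whenever the Hill coefficient is at most \(8\). Tyson and Othmer \cite{TO} and Thron \cite{Thron} obtained the \emph{secant condition} for \(N\) stages: the equilibrium is locally stable if the product of the stage gains is smaller than \(\sec^N(\pi/N)\). This bound is exact when the degradation rates coincide. Periodic orbits exist when the equilibrium is linearly unstable \cite{HTW,MPS}, and the Poincar\'e--Bendixson theorem of Mallet-Paret and Smith \cite{MPS} describes the possible limit sets.

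The known global criteria require more. Allwright's theorem \cite{Allwright} applies to Hill repression when the loop gain at the equilibrium is at most \(1\); see \cite{Muller} for repressilators. The sector criteria of \cite{TO} and the passivity criteria of Sontag and Arcak \cite{Sontag,AS,AS2}, which are the closest earlier results, reach the secant constant but replace the slope at the equilibrium by the largest slope of a chord. For a fixed Hill coefficient, that chord slope is unbounded over the parameters. Other sufficient conditions are given in \cite{Sanchez}. To the author's knowledge, it has remained open whether the local thresholds of Griffith and of Tyson and Othmer are global, even for three stages with equal rates. Analogous questions for scalar delay equations are treated in \cite{Liz,BJ,Diaz}.

The present work answers this question by a method that resembles that of Ferreira \cite{Ferreira} for a three-dimensional Filippov system. There, factors with explicit cofactors simplify the dynamics, and a centered energy is defined as a primitive along a chord. The loss of that energy splits into a sector term and a square. Here the factors are affine functions of the concentrations, and the chord joins the input of a stage to its nullcline. The same splitting results, and its quadratic part is nonnegative exactly up to the secant threshold.

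Several ingredients have other precedents. Storage functions that pair the time derivatives of input and output occur in population games \cite{HS,FS}. The weights that combine the stages are those of Arcak and Sontag \cite{AS}. For power-law regulation, the cofactors give the known passage to Lotka--Volterra form \cite{Brenig}, and the energy becomes Volterra's function. The choice of a factor by tangency is analogous to the comparison of maps of negative Schwarzian derivative with M\"obius maps \cite{Liz}.

Theorem~\ref{thm:main} gives the exact cooperativity threshold for arbitrary Hill loops, and shows that the local secant condition is global for Goodwin loops and repressilators. Both parts follow from Theorem~\ref{thm:cyclic}, a criterion for general cyclic systems. Theorem~\ref{thm:ring} extends the second part beyond Hill functions, and Corollary~\ref{cor:hopf} classifies the global dynamics near the Hopf boundary.

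Section~\ref{sec:class} introduces the systems and states the main result. Section~\ref{sec:energy} constructs the energy, and Section~\ref{sec:hill} applies it to Hill loops. Section~\ref{sec:hopf} treats perturbations of the critical case. Section~\ref{sec:region} describes the stability region explicitly.

\section{Cyclic class and logarithmic reduction}\label{sec:class}

This section defines the general cyclic class and its stage gains. Regulatory loops are then placed in this class by a logarithmic change of coordinates. Throughout, \(N\ge3\), indices of variables are taken modulo \(N\), and
\[
\sigma_N:=\sec^N(\pi/N).
\]

\subsection{Cyclic setting and stage gains}

\begin{definition}\label{def:cyclic}
Let \(I_1,\dots,I_N\) be open intervals and let \(\Omega=I_1\times\dots\times I_N\). A \emph{negative cyclic system} on \(\Omega\) is a system
\begin{equation}\label{eq:cyclic}
\dot w_i=\Phi_i(w_{i-1},w_i),\qquad i=1,\dots,N,
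\end{equation}
with \(\Phi_i\in C^1(I_{i-1}\times I_i)\), for which there are signs \(\delta_i\in\{-1,1\}\) such that
\[
\delta_i\,\partial_1\Phi_i>0,\qquad \partial_2\Phi_i<0,\qquad \delta_1\cdots\delta_N=-1.
\]
The \emph{gain} of stage \(i\) is the function
\[
\Gamma_i:=\frac{|\partial_1\Phi_i|}{|\partial_2\Phi_i|}.
\]
A solution is \emph{complete} if it is defined on \(\mathbb R\) and its orbit has compact closure in \(\Omega\).
\end{definition}

A negative cyclic system has at most one equilibrium. Indeed, for two equilibria \(w\) and \(\widetilde w\), monotonicity gives
\[
\operatorname{sign}(\widetilde w_i-w_i)=\delta_i\operatorname{sign}(\widetilde w_{i-1}-w_{i-1}),
\]
and one turn around the loop forces \(\widetilde w=w\).

\subsection{Regulatory loops and cofactor coordinates}

\begin{definition}\label{def:loop}
A \emph{regulatory loop} is a system on \((0,\infty)^N\) of the form
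\begin{equation}\label{eq:loop}
\dot x_i=\alpha_i\bigl(f_i(x_{i-1})-x_i\bigr),\qquad \alpha_i>0.
\end{equation}
Each \(f_i:(0,\infty)\to(0,\infty)\) is \(C^1\) with nonvanishing derivative. An odd number of the \(f_i\) are decreasing, and the decreasing ones are bounded.
\end{definition}

The composition \(f_N\circ\dots\circ f_1\) is positive and decreasing, so it has exactly one fixed point. Hence \eqref{eq:loop} has exactly one equilibrium. Global stability always refers to the open orthant, where the following lemma confines the asymptotic dynamics.

\begin{lemma}\label{lem:box}
Every solution of a regulatory loop exists for all \(t\ge0\). Its \(\omega\)-limit set is nonempty and lies in a compact box \(B=\prod_i[m_i,M_i]\subset(0,\infty)^N\) that does not depend on the solution.
\end{lemma}
\begin{proof}
Positivity is preserved because \(\dot x_i\ge-\alpha_ix_i\). Start at a decreasing stage and go once around the loop. Set \(M_i=\sup f_i\) at a decreasing stage and \(M_i=f_i(M_{i-1})\) at an increasing stage. Comparison in \eqref{eq:loop} shows successively that \(x_i\) is bounded and that \(\limsup x_i\le M_i\).

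On a second turn, set \(m_i=f_i(M_{i-1})\) at a decreasing stage and \(m_i=f_i(m_{i-1})\) at an increasing stage. The same comparison gives \(\liminf x_i\ge m_i>0\).
\end{proof}

The gains in Definition~\ref{def:cyclic} depend on the coordinates. For an affine function \(L_i\), the cofactor of \(L_i(x_i)\), that is, its logarithmic derivative along solutions, is a constant multiple of \(\dot x_i/L_i(x_i)\). Taking this quotient as the new velocity produces a gain that depends only on the input.

\begin{proposition}\label{prop:reduction}
Consider a regulatory loop. Let \(U_i\subset(0,\infty)\) be open intervals with \(f_i(U_{i-1})\subset U_i\), and let \(L_i\) be affine functions, positive on \(U_i\). In the coordinates
\[
w_i=\int^{x_i}\frac{ds}{L_i(s)},
\]
the restriction of \eqref{eq:loop} to \(\prod_iU_i\) is a negative cyclic system with gains
\begin{equation}\label{eq:gain}
\Gamma_i=\frac{|f_i'(u)|\,L_{i-1}(u)}{L_i(f_i(u))},\qquad u=x_{i-1}.
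\end{equation}
\end{proposition}
\begin{proof}
Write \(x=x_i\). Then \(\Phi_i=\alpha_i(f_i(u)-x)/L_i(x)\), while \(\partial_1=L_{i-1}(u)\,\partial_u\) and \(\partial_2=L_i(x)\,\partial_x\). Therefore
\[
\partial_1\Phi_i=\alpha_i\frac{f_i'(u)L_{i-1}(u)}{L_i(x)},
\qquad
\partial_2\Phi_i=-\alpha_i\frac{L_i(x)+L_i'\cdot(f_i(u)-x)}{L_i(x)}
=-\alpha_i\frac{L_i(f_i(u))}{L_i(x)}.
\]
The last equality holds because \(L_i\) is affine. The required signs and \eqref{eq:gain} follow.
\end{proof}

\subsection{Hill loops and the main result}

A \emph{Hill loop} is a regulatory loop in which every \(f_i\) is a repression, an activation, or a linear stage:
\begin{equation}\label{eq:hill}
b+\frac{A\theta^n}{\theta^n+u^n},\qquad
b+\frac{Au^n}{\theta^n+u^n},\qquad
b+Au.
\end{equation}
Here \(b\ge0\) and \(A,\theta,n>0\) may depend on \(i\). The \emph{coefficient} \(n_i\) of stage \(i\) is the exponent \(n\) in the first two cases and is \(1\) in the third.

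\begin{definition}\label{def:ring}
Let \(N=m\ell\) with \(m\) odd, and let \(f\) be decreasing. The \emph{ring} with repression function \(f\) is the regulatory loop with
\[
f_i=f\quad\text{if } i\equiv1\pmod\ell,\qquad f_i(u)=u\quad\text{otherwise}.
\]
The rates \(\alpha_i\) are arbitrary. All coordinates of its equilibrium equal the fixed point \(x_*\) of \(f\). Set
\[
k:=-f'(x_*),\qquad K:=\sigma_N^{1/m}=\sec^\ell(\pi/N)>1.
\]
\end{definition}

After a rescaling of the variables, every Goodwin loop is a ring with \(m=1\). The repressilator of \cite{EL} is a ring with \(m=3\) and \(\ell=2\), and its protein-only version has \(\ell=1\). The secant condition at the equilibrium of a ring, with equality allowed, is \(k\le K\).

\begin{theorem}\label{teo:placeholder}\label{thm:main}
The following statements hold for every \(N\ge3\).
\begin{enumerate}
\item[(a)] The equilibrium of a Hill loop is globally asymptotically stable whenever
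\[
n_1\cdots n_N\le\sigma_N.
\]
If \(n_1\cdots n_N>\sigma_N\), the other parameters can be chosen so that it is linearly unstable.
\item[(b)] Consider a ring whose repression function is a Hill repression with any coefficient \(n>0\). If \(k\le K\), the equilibrium is globally asymptotically stable for all rates \(\alpha_1,\dots,\alpha_N\). If \(k>K\) and the rates are equal, it is linearly unstable. Thus, for equal rates, local stability and global asymptotic stability are both equivalent to \(k\le K\).
\end{enumerate}
\end{theorem}

\section{The chord energy and global dissipation}\label{sec:energy}

In this section \eqref{eq:cyclic} is an arbitrary negative cyclic system with bounded gains:
\begin{equation}\label{eq:bounds}
\Gamma_i\le\gamma_i\quad\text{on }I_{i-1}\times I_i,
\end{equation}
where the \(\gamma_i\) are positive constants. The velocities are denoted by \(\rho_i:=\Phi_i(w_{i-1},w_i)\).

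\subsection{The chord and the sector term}

Let \(D_i\) be the set of \(\eta\in I_i\) for which \(\Phi_i(\cdot,\eta)\) has a zero in \(I_{i-1}\). This zero is unique and is denoted by \(\xi_i(\eta)\). By the implicit function theorem, \(D_i\) is open and \(\xi_i\) is \(C^1\).

The \emph{chord} of stage \(i\) is the segment joining \((\xi_i(\eta),\eta)\) to \((\xi,\eta)\). For \(\xi\in I_{i-1}\) and \(\eta\in D_i\), define
\begin{align}
\mathcal E_i(\xi,\eta)&:=\delta_i\int_{\xi_i(\eta)}^{\xi}\Phi_i(s,\eta)\,ds,\label{eq:E}\\
\mathcal S_i(\xi,\eta)&:=\delta_i\Phi_i(\xi,\eta)\int_{\xi_i(\eta)}^{\xi}
|\partial_2\Phi_i(s,\eta)|\left(1-\frac{\Gamma_i(s,\eta)}{\gamma_i}\right)ds.\label{eq:S}
\end{align}
These are the energy and the sector term of the stage. Below they are evaluated at \((w_{i-1},w_i)\).

\begin{lemma}\label{lem:stage}
The function \(\mathcal E_i\) is \(C^1\), is nonnegative, and vanishes exactly where \(\Phi_i=0\). Moreover, \(\mathcal S_i\ge0\), and along solutions with \(w_i\in D_i\),
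\begin{equation}\label{eq:stage}
\dot{\mathcal E}_i=\delta_i\rho_{i-1}\rho_i-\frac{\rho_i^2}{\gamma_i}-\mathcal S_i.
\end{equation}
\end{lemma}
\begin{proof}
The quantity \(\delta_i\Phi_i(s,\eta)\) has the sign of \(s-\xi_i(\eta)\). Together with \eqref{eq:bounds}, this gives the assertions about signs.

When \eqref{eq:E} is differentiated, the lower limit contributes nothing, because the integrand vanishes there. Hence
\[
\dot{\mathcal E}_i=\delta_i\rho_i\rho_{i-1}
-\delta_i\rho_i\int_{\xi_i(w_i)}^{w_{i-1}}|\partial_2\Phi_i(s,w_i)|\,ds.
\]
On the other hand,
\[
\int_{\xi_i(w_i)}^{w_{i-1}}|\partial_2\Phi_i|\,\Gamma_i\,ds
=\delta_i\int_{\xi_i(w_i)}^{w_{i-1}}\partial_1\Phi_i\,ds
=\delta_i\rho_i.
\]
Writing \(1=\Gamma_i/\gamma_i+(1-\Gamma_i/\gamma_i)\) under the first integral gives \eqref{eq:stage}.
\end{proof}

\begin{remark}
If \(L_i(x)=x\) for all \(i\) and \(f_i(u)=u^{\pm n}\), then
\[
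\mathcal E_i=\frac{\alpha_i}{n}(r-1-\log r),\qquad r=\frac{f_i(x_{i-1})}{x_i},
\]
and \(\mathcal S_i=0\) for \(\gamma_i=n\). In general, the sector term measures how far the gain stays below its bound along the chord.
\end{remark}

\subsection{A centered energy}

The mixed terms in \eqref{eq:stage} are controlled by a discrete Wirtinger inequality; see \cite{FTT} for inequalities of this type. The short proof is included.

\begin{lemma}\label{lem:wirtinger}
If \(z_1,\dots,z_N\) are real and \(z_0:=-z_N\), then
\[
\sum_{i=1}^Nz_{i-1}z_i\le\cos(\pi/N)\sum_{i=1}^Nz_i^2.
\]
\end{lemma}
\begin{proof}
The map \(R(z_1,\dots,z_N)=(-z_N,z_1,\dots,z_{N-1})\) is orthogonal and satisfies \(R^N=-\mathrm{Id}\). Its eigenvalues are \(N\)-th roots of \(-1\), so their real parts are at most \(\cos(\pi/N)\). Since \(R\) is normal, \(\langle Rz,z\rangle\le\cos(\pi/N)|z|^2\).
\end{proof}

Let \(\bar\gamma=(\gamma_1\cdots\gamma_N)^{1/N}\). Define \(c_0,\dots,c_N\), whose indices are not reduced modulo \(N\), by
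\[
c_0=1,\qquad c_i=\delta_i\frac{\gamma_i}{\bar\gamma}\,c_{i-1}.
\]
Then \(c_N=-1\). On \(D:=D_1\times\dots\times D_N\), set
\begin{equation}\label{eq:V}
\mathcal V:=\sum_{i=1}^Nd_i\,\mathcal E_i,\qquad d_i:=\frac1{|c_{i-1}c_i|}.
\end{equation}
By Lemma~\ref{lem:stage}, \(\mathcal V\) is nonnegative and vanishes only at an equilibrium.

\begin{proposition}\label{prop:dissipation}
If \(\gamma_1\cdots\gamma_N\le\sigma_N\), then along solutions in \(D\),
\begin{equation}\label{eq:dissipation}
\dot{\mathcal V}\le-\sum_{i=1}^Nd_i\,\mathcal S_i\le0.
\end{equation}
\end{proposition}
\begin{proof}
Put \(z_i=\rho_i/c_i\) for \(0\le i\le N\). Since \(\rho_0=\rho_N\), one has \(z_0=-z_N\). The relations \(\delta_ic_{i-1}c_i>0\) and \(|c_i/c_{i-1}|=\gamma_i/\bar\gamma\) give
\[
d_i\delta_i\rho_{i-1}\rho_i=z_{i-1}z_i,\qquad
\frac{d_i\rho_i^2}{\gamma_i}=\frac{z_i^2}{\bar\gamma}.
\]
Summing \eqref{eq:stage} and applying Lemma~\ref{lem:wirtinger} yields
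\[
\dot{\mathcal V}\le\left(\cos\frac\pi N-\frac1{\bar\gamma}\right)\sum_{i=1}^Nz_i^2-\sum_{i=1}^Nd_i\,\mathcal S_i.
\]
The first term is nonpositive because \(\bar\gamma\le\sec(\pi/N)\).
\end{proof}

\subsection{Global convergence}

When a stage saturates, its nullcline may miss some output levels, and \(D\) is then smaller than \(\Omega\). The next lemma shows that those levels play no role in the asymptotic dynamics.

\begin{lemma}\label{lem:complete}
The closure of the orbit of a complete solution is contained in \(D\).
\end{lemma}
\begin{proof}
Let \(J_i=[\inf w_i,\sup w_i]\subset I_i\) and let \(\eta\in J_i\). Suppose that \(\Phi_i(\cdot,\eta)\) has no zero in \(J_{i-1}\), and consider the case in which it is positive there. By compactness and \(\partial_2\Phi_i<0\), there is \(\varepsilon>0\) such that
\[
\Phi_i\ge\varepsilon\quad\text{on }J_{i-1}\times[\inf w_i,\eta+\varepsilon].
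\]
Choose \(t_0\) with \(w_i(t_0)<\eta+\varepsilon\). Then \(w_i(t)\le w_i(t_0)-\varepsilon(t_0-t)\) for all \(t\le t_0\), which contradicts boundedness. The negative case is symmetric. Hence \(J_i\subset D_i\).
\end{proof}

The dissipation inequality can now be applied to every complete solution. Strictness at one stage is enough to include the borderline value of the product of the gains.

\begin{theorem}\label{thm:cyclic}
Let a negative cyclic system satisfy \eqref{eq:bounds} with \(\gamma_1\cdots\gamma_N\le\sigma_N\). If equality holds, assume also that there is a stage \(j\) such that, for each \(\eta\in I_j\), one has \(\Gamma_j(\cdot,\eta)<\gamma_j\) on a dense subset of \(I_{j-1}\).

Then every complete solution is an equilibrium. An equilibrium, if one exists, is asymptotically stable and attracts every solution whose forward orbit has compact closure in \(\Omega\).
\end{theorem}
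\begin{proof}
If the product is smaller than \(\sigma_N\), increase one \(\gamma_j\) slightly. The additional assumption may therefore be made in all cases. By \eqref{eq:S}, it implies that \(\mathcal S_j>0\) wherever \(\rho_j\ne0\).

Let \(w(t)\) be complete. By Lemma~\ref{lem:complete} and Proposition~\ref{prop:dissipation}, \(\mathcal V(w(t))\) is bounded and nonincreasing. Thus \(\mathcal V\) is constant on the \(\alpha\)-limit set of \(w\), which is nonempty, compact and invariant.

Along any solution in this set, \eqref{eq:dissipation} gives \(\mathcal S_j\equiv0\), and so \(\rho_j\equiv0\). Then \(w_j\) is constant, and so is \(w_{j-1}=\xi_j(w_j)\). This gives \(\rho_{j-1}\equiv0\), and the argument continues around the loop. The \(\alpha\)-limit set thus consists of the unique equilibrium \(w^*\), where \(\mathcal V=0\). Since \(\mathcal V(w(t))\) is nonnegative, is nonincreasing and tends to \(0\) as \(t\to-\infty\), it vanishes identically. Hence \(w(t)\equiv w^*\).

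The \(\omega\)-limit set of a forward orbit with compact closure is a union of complete orbits, so it equals \(\{w^*\}\). Finally, any equilibrium lies in the open set \(D\), and \(\mathcal V\) is positive definite and nonincreasing near it. It is therefore stable, and nearby solutions have compact forward closure and converge to it.
\end{proof}

\begin{remark}
The linear system \(\dot w_i=\delta_i\sec(\pi/N)\,w_{i-1}-w_i\) has nonconstant periodic solutions. Thus neither the constant \(\sigma_N\) nor the strictness assumption can be relaxed by dropping it or enlarging it.
\end{remark}

\section{Global stability of Hill loops}\label{sec:hill}

It remains to choose the factors \(L_i\) of Proposition~\ref{prop:reduction} so that Theorem~\ref{thm:cyclic} applies.

\subsection{The cooperativity threshold}

For \(L_i(x)=x\), the gain \eqref{eq:gain} is the logarithmic slope of \(f_i\). For a Hill function it is bounded by the coefficient, whatever the other parameters.

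\begin{proof}[Proof of part~\textup{(a)} of Theorem~\ref{thm:main}]
Take \(U_i=(0,\infty)\) and \(L_i(x)=x\), so that \(\Gamma_i=u|f_i'(u)|/f_i(u)\). Put
\begin{equation}\label{eq:p}
p=\frac{u^n}{\theta^n+u^n}\in(0,1).
\end{equation}
For the three functions in \eqref{eq:hill}, the gain is, respectively,
\[
\frac{nAp(1-p)}{b+A(1-p)}\le np,\qquad
\frac{nAp(1-p)}{b+Ap}\le n(1-p),\qquad
\frac{Au}{b+Au}\le1.
\]
Hence \(\Gamma_i\le n_i\), with strict inequality everywhere at a repression stage. At least one such stage is present. Theorem~\ref{thm:cyclic} and Lemma~\ref{lem:box} give global asymptotic stability when \(n_1\cdots n_N\le\sigma_N\).

Now suppose that \(n_1\cdots n_N>\sigma_N\). Take all rates equal to \(1\) and all \(b\) equal to \(0\), and choose each \(A\) so that \(f_i(1)=1\). The equilibrium is \((1,\dots,1)\). The slope \(|f_i'(1)|\) equals \(1\) at a linear stage. It tends to \(n_i\) as \(\theta\to0\) at a repression and as \(\theta\to\infty\) at an activation. The thresholds can therefore be chosen so that \(P:=\prod_i|f_i'(1)|>\sigma_N\). The characteristic equation is
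\begin{equation}\label{eq:characteristic}
(\lambda+1)^N=-P,
\end{equation}
and its root \(-1+P^{1/N}e^{\mathrm i\pi/N}\) has positive real part.
\end{proof}

\subsection{The tangent factor}

Part~(b) allows arbitrarily large Hill coefficients, so it needs a factor adapted to the equilibrium. In a ring, the same affine function \(L\) is used at every stage, and the linear stages then have gain \(1\). By \eqref{eq:gain}, a repression stage has gain at most \(K\) exactly where
\begin{equation}\label{eq:Psi}
\Psi(u):=K\,L(f(u))+f'(u)L(u)
\end{equation}
is nonnegative. The appropriate \(L\) is the tangent line at \(x_*\) of the function
\begin{equation}\label{eq:Theta}
\Theta:=|f'|^{-1/(K+1)}.
\end{equation}

\begin{lemma}\label{lem:tangent}
Let \(f:(0,\infty)\to(0,\infty)\) be \(C^3\) with \(f'<0\). Assume that \(k\le K\) and \(\Theta''>0\), and set
\[
L(x)=\Theta(x_*)+\Theta'(x_*)(x-x_*),\qquad U=\{x>0: L(x)>0\}.
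\]
Then \(\Psi>0\) on \(U\setminus\{x_*\}\) and \(f((0,\infty))\subset U\). Moreover,
\[
\Psi(x_*)=(K-k)L(x_*),\qquad \Psi'(x_*)=0,\qquad \Psi''(x_*)>0.
\]
\end{lemma}
\begin{proof}
The set \(U\) is an open interval containing \(x_*\). Since \(f''/f'=-(K+1)\Theta'/\Theta\) and \(L'\) is constant,
\[
\Psi'=(K+1)L'f'+Lf''=(K+1)\frac{|f'|}{\Theta}\,W,
\qquad W:=L\Theta'-L'\Theta.
\]
Tangency gives \(W(x_*)=0\), and \(W'=L\Theta''>0\) on \(U\). Hence \(\Psi'\) has the sign of \(u-x_*\) on \(U\), and \(\Psi''(x_*)>0\). The minimum of \(\Psi\) on \(U\) is therefore attained only at \(x_*\), and it equals \((K-k)L(x_*)\ge0\).

For \(u\in U\), the inequality \(\Psi(u)\ge0\) gives \(KL(f(u))\ge|f'(u)|L(u)>0\), so \(f(u)\in U\). If \(u>0\) is not in \(U\), then \(L(u)\le0<L(x_*)\). The point \(f(u)\) lies on the opposite side of \(x_*\) from \(u\), and \(L\) is affine. Hence \(L(f(u))>L(x_*)>0\), and again \(f(u)\in U\).
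\end{proof}

The convexity hypothesis depends only on the repression function and on \(K\). It yields the following criterion, which is not restricted to Hill functions.

\begin{theorem}\label{thm:ring}
Consider a ring whose repression function is \(C^3\) and satisfies
\begin{equation}\label{eq:convexity}
f'f'''<\frac{K+2}{K+1}\,(f'')^2\quad\text{on }(0,\infty).
\end{equation}
If \(k\le K\), the equilibrium is globally asymptotically stable for all rates.
\end{theorem}
\begin{proof}
With \(h=-\log|f'|\), one has
\begin{equation}\label{eq:h}
(K+1)\frac{\Theta''}{\Theta}=h''+\frac{(h')^2}{K+1}
=\frac{K+2}{K+1}\left(\frac{f''}{f'}\right)^2-\frac{f'''}{f'}.
\end{equation}
Thus \eqref{eq:convexity} is equivalent to \(\Theta''>0\), and Lemma~\ref{lem:tangent} applies.

Use Proposition~\ref{prop:reduction} with \(U_i=U\) and \(L_i=L\). The linear stages have gain \(1\), and each of the \(m\) repression stages has gain
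\begin{equation}\label{eq:ringgain}
\Gamma_i=K-\frac{\Psi(u)}{L(f(u))}\le K,
\end{equation}
with strict inequality for \(u\ne x_*\). Since \(K^m=\sigma_N\), Theorem~\ref{thm:cyclic} applies on \(U^N\). In particular, the equilibrium is asymptotically stable.

Let \(x(t)\) be a solution contained in an \(\omega\)-limit set of the ring. By Lemma~\ref{lem:box}, it lies in \(B\) for all \(t\in\mathbb R\), and therefore
\[
x_i(t)=\int_0^\infty\alpha_ie^{-\alpha_is}f_i\bigl(x_{i-1}(t-s)\bigr)\,ds.
\]
At a repression stage, this average belongs to \(f([m_{i-1},M_{i-1}])\), which is a compact subinterval of \(U\). The linear stages that follow take values in the same interval. Hence \(x(t)\) is complete in \(U^N\), and Theorem~\ref{thm:cyclic} shows that it is the equilibrium.
\end{proof}

Condition \eqref{eq:convexity} holds whenever \(|f'|\) is log-concave and \(f''\ne0\). At the limiting value \(K=1\), it reduces to negativity of the Schwarzian derivative. For Hill functions it holds in every case that part~(a) leaves uncovered.

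\begin{lemma}\label{lem:hillconvex}
A Hill repression with coefficient \(n\ge K>1\) satisfies \eqref{eq:convexity}.
\end{lemma}
\begin{proof}
Here \(|f'(u)|=An\theta^nu^{n-1}/(\theta^n+u^n)^2\). With \(p\) as in \eqref{eq:p}, put
\[
q:=uh'=1-n+2np,
\]
so that \(|q|<n+1\). Then
\[
uq'=2n^2p(1-p)=\frac{n^2-(q-1)^2}{2},
\qquad
u^2h''=uq'-q=\frac{n^2-1-q^2}{2}.
\]
Substitution in \eqref{eq:h} gives
\[
2(K+1)u^2\frac{\Theta''}{\Theta}
=n^2-1-\frac{K-1}{K+1}\,q^2
>n^2-1-\frac{n-1}{n+1}(n+1)^2=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of part~\textup{(b)} of Theorem~\ref{thm:main}]
Let \(k\le K\). If \(n\le K\), the product of the coefficients is \(n^m\le\sigma_N\), and part~(a) applies. If \(n>K\), Lemma~\ref{lem:hillconvex} and Theorem~\ref{thm:ring} apply. In both cases the equilibrium is globally asymptotically stable.

If the rates are equal, a rescaling of time makes them \(1\). The characteristic equation is then \eqref{eq:characteristic} with \(P=k^m\), and it has a root with positive real part when \(k>K\).
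\end{proof}

\section{Persistence near the Hopf boundary}\label{sec:hopf}

At the threshold, the sector term is of fourth order in the amplitude and determines the direction of the Hopf bifurcation. Together with global stability at the threshold itself, this gives a complete classification for nearby loops. Their rates may be unequal and their genes need not be identical.

\begin{corollary}\label{cor:hopf}
Consider a Hill ring with equal rates and \(k=K\). Every Hill loop with the same types of stages and sufficiently close parameters has the following properties.
\begin{enumerate}
\item[(a)] If the Jacobian at the equilibrium has no eigenvalue with positive real part, the equilibrium is globally asymptotically stable.
\item[(b)] Otherwise, there is exactly one nonconstant periodic orbit. It is hyperbolic and orbitally asymptotically stable, and it attracts every solution outside the \((N-2)\)-dimensional stable manifold of the equilibrium.
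\end{enumerate}
\end{corollary}
\begin{proof}
Let \(O\) be any neighborhood of the equilibrium of the critical ring. The box of Lemma~\ref{lem:box} depends continuously on the parameters. For parameters close enough to the critical ones, every solution that stays in this box for all \(t\in\mathbb R\) lies in \(O\). Otherwise, a limit of time translates of such solutions would be a solution of the critical ring that is complete and nonconstant, contrary to the proof of Theorem~\ref{thm:main}(b). Thus every solution of a nearby loop eventually remains in \(O\).

By \eqref{eq:characteristic}, the critical ring has a simple pair of imaginary eigenvalues, and its other eigenvalues have negative real part. The center manifold reduction and the Andronov--Hopf theorem \cite[Chapters~3 and~5]{Kuznetsov} then give the following facts. For nearby parameters, every solution that remains in a small \(O\) is asymptotic to a solution on a two-dimensional center manifold. At the critical parameters, the return map on a radial segment of this manifold has the form
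\[
\Pi(r)=r+ar^3+O(r^4).
\]
If \(a<0\), then for nearby parameters the equilibrium is asymptotically stable and attracts all local solutions on the manifold when the pair has nonpositive real part. When the real part is positive, a unique hyperbolic cycle attracts all of them except the equilibrium. It therefore suffices to prove that \(a<0\).

The proof of part~(a) of Theorem~\ref{thm:main} shows that \(k=x_*|f'(x_*)|/f(x_*)<n\). Hence \(n>K\), and Lemmas~\ref{lem:tangent} and~\ref{lem:hillconvex} apply. Use the coordinates and the energy from the proof of Theorem~\ref{thm:ring}, translated so that the equilibrium is \(w=0\). Below, \(c\) and \(C\) denote positive constants.

By \eqref{eq:ringgain} and \(\Psi''(x_*)>0\), one has \(1-\Gamma_1(s,\eta)/K\ge cs^2\) near the origin. The length of the chord of stage \(1\) is comparable to \(|\rho_1|\), and
\[
\left|\int_{\xi_0}^{\xi}s^2\,ds\right|\ge\frac{|\xi-\xi_0|\,\xi^2}{4}
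\qquad(\xi_0,\xi\in\mathbb R).
\]
It follows from \eqref{eq:S} and \eqref{eq:dissipation} that
\begin{equation}\label{eq:quartic}
\dot{\mathcal V}\le-c\,\dot w_1^{\,2}\,w_N^2
\end{equation}
near the origin.

Consider one turn on the center manifold, starting at radius \(r\). As \(r\to0\), the function \(w(t)/r\) converges in \(C^1\) to a nonzero periodic solution of the linearized system. Every component of that solution is a nonzero sinusoid, by the cyclic structure. Hence \eqref{eq:quartic} shows that \(\mathcal V\) drops by at least \(cr^4\) during the turn. The function \(\mathcal V\) is smooth and has a minimum at the origin, so its gradient is bounded by \(Cr\) at distance of order \(r\). Therefore \(|\Pi(r)-r|\ge cr^3\), and \(a\ne0\). Since the critical equilibrium is asymptotically stable, \(a<0\).
\end{proof}

\section{The stability region in parameter space}\label{sec:region}

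For the usual repression function \(f(u)=A/(1+u^n)\), the equilibrium and its gain satisfy
\[
A=x_*(1+x_*^n),\qquad k=\frac{nx_*^n}{1+x_*^n}.
\]
By Theorem~\ref{thm:main}(b), the ring is globally asymptotically stable for all rates if and only if
\begin{equation}\label{eq:region}
n\le K,\qquad\text{or}\qquad n>K\ \text{ and }\ A\le\frac{n}{n-K}\left(\frac{K}{n-K}\right)^{1/n}.
\end{equation}
For equal rates, the equilibrium is linearly unstable outside this region. Table~\ref{tab:K} lists the value of \(K\) for the standard models.

\begin{table}[ht]
\centering
\caption{The threshold \(K\) in \eqref{eq:region}. It is also the largest Hill coefficient for which the model is globally stable for all values of the other parameters.}
\label{tab:K}
\begin{tabular}{lccc}
\hline
Model & \(m\) & \(\ell\) & \(K\)\\
\hline
Goodwin loop, three stages & 1 & 3 & \(8\)\\
Goodwin loop, four stages & 1 & 4 & \(4\)\\
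Goodwin loop, six stages & 1 & 6 & \(64/27\)\\
Repressilator, proteins only & 3 & 1 & \(2\)\\
Repressilator, mRNA and proteins & 3 & 2 & \(4/3\)\\
\hline
\end{tabular}
\end{table}

For comparison, the sector form of the secant criterion \cite{AS} for a Goodwin loop requires
\[
|f(u)-x_*|\le K|u-x_*|.
\]
The chord from \(u=0\) to \(u=x_*\) has slope of modulus \(x_*^n\), which is unbounded as \(A\to\infty\) for every \(n\). On the boundary \(k=K\), the sector inequality fails in every neighborhood of \(x_*\) unless \(f''(x_*)=0\). The logarithmic coordinates and the tangent factor remove these two obstructions.

\section{Concluding remarks}

The secant constant is the exact cooperativity threshold for global stability of Hill loops of any length. In particular, Goodwin's three-variable model has no periodic orbit, for any parameters, when its Hill coefficient is at most \(8\). For Goodwin loops and for repressilators with a common repression function, the secant condition need only be checked at the equilibrium. With equal degradation rates, the regions of local and global stability coincide.

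Two questions are not decided here. With unequal rates, the equilibrium stays locally stable somewhat beyond the secant threshold, and global stability in that additional range is proved only near the equal-rate case. Likewise, uniqueness of the periodic orbit is obtained only in the neighborhood described in Corollary~\ref{cor:hopf}.

\end{document}
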